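\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}

\begin{document}

\title{Tournament and oriented regular representations of infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an infinite group, of any cardinality, acting regularly on itself. We prove that $G$ is the full automorphism group of a tournament if and only if it has no involutions, and of an oriented graph if and only if it is not generalised dihedral. This completes, for all groups, the classifications obtained in the finite case by Babai and Imrich and by Morris and Spiga.
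\end{abstract}

\section{Introduction}

A subset $S$ of a group $G$ is \emph{asymmetric} if $st\neq 1$ for all $s,t\in S$, the case $s=t$ included. Such a set determines an oriented graph $\Cay(G,S)$ with vertex set $G$, in which $u\to v$ if and only if $u^{-1}v\in S$. Left multiplication by $G$ gives a regular group of automorphisms. If there are no other automorphisms, then $\Cay(G,S)$ is an \emph{oriented regular representation} (ORR) of $G$. If in addition any two distinct vertices are joined by an arc, it is a \emph{tournament regular representation} (TRR). The group $G$ is \emph{generalised dihedral} if it has an abelian subgroup $A$ of index 2 such that every element outside $A$ is an involution. In particular, non-trivial groups of exponent 2 are generalised dihedral.

We determine the infinite groups which have such representations. No assumption is made on cardinality or on generators.

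\begin{thm}\label{main}
Let $G$ be an infinite group.

(i) $G$ has a TRR if and only if $G$ has no involutions.

(ii) $G$ has an ORR if and only if $G$ is not generalised dihedral.
\end{thm}

Both conditions are easily seen to be necessary. An involution $t$ interchanges the vertices $1$ and $t$, so cannot preserve a tournament. If $G$ is generalised dihedral, then any asymmetric set lies in $A$, so no arc joins the two cosets of $A$. We may then translate one coset while fixing the other pointwise.

Two lines of work lie behind this paper. The first is the regular representation problem, which has four classical forms: for digraphs, graphs, oriented graphs and tournaments. Babai settled the digraph problem for finite groups \cite{babaifin} and for infinite groups \cite{babaiinf}. For graphs, the finite classification was completed by Godsil \cite{godsilgrr}. Watkins's conjecture on the infinite case was proved for finitely generated groups by Leemann and de la Salle \cite{ls1,ls2}, and recently in general by Sutherland \cite{suth}.

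The question for oriented graphs was raised by Babai in \cite{babaifin}. Morris and Spiga \cite{ms} answered it for finite groups: apart from generalised dihedral groups there are eleven exceptions. Leemann and de la Salle \cite{ls1,ls2} extended the answer to finitely generated groups. For tournaments, the finite groups of odd order without a TRR are $\Z_3^2$ and $\Z_3^3$, by work of Babai and Imrich \cite{bi} (see also \cite{godsiltrr}), and Babai \cite{babaitour} showed that every group without involutions is isomorphic to the automorphism group of some tournament. As far as we know, both problems have remained open for arbitrary infinite groups. One can obtain an ORR by orienting a graphical regular representation, provided that its connection set contains no involution. This gives no access to tournaments, whose underlying graphs are complete.

The second line of work supplies the method. In their study of orbit-equivalent permutation groups, Lockett and Macpherson \cite{lm}, adapting an argument of Droste, Giraudet, Macpherson and Sauer \cite{dgms}, prove that certain infinite graphs and tournaments are locally rigid. To pin down given vertices, they adjoin finite sets which separate those vertices. Ramsey's Theorem controls the way the new sets interact, and the sets are given different sizes so that no automorphism can interchange them.

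We use the same three ingredients. The difference is that we must choose the arcs rather than a set of vertices, and each arc brings all its translates with it. We attach to every vertex three finite sets of different sizes, which can be recognised from the arcs. With their help we encode a well-ordering on a set of $|G|$ vertices, a standard source of rigidity in arbitrary cardinality (compare \cite{vph}). This yields enough fixed vertices to separate the others. The arcs still undecided are supplied by the Lov\'asz Local Lemma, in such a way that the recognition is not disturbed.

From now on $G$ is an infinite group of cardinality $\kappa$, and a set is \emph{small} if it has cardinality less than $\kappa$. Finite unions and products of small subsets of $G$ are small, as is any union of fewer than $\kappa$ finite sets. For $Z\subseteq G$ we put $Z^{\pm}:=Z\cup Z^{-1}$, and a \emph{translate} of $Z$ is a set $gZ$. An asymmetric set $S$ is \emph{full} if $S^{\pm}=\{g\in G:g^2\neq 1\}$. Thus, if $G$ has no involutions and $S$ is full, then $\Cay(G,S)$ is a tournament. A vertex $w$ \emph{dominates} a set $E$ if $w\to e$ for every $e\in E$, that is, if $w^{-1}E\subseteq S$.

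The following familiar observation (compare \cite{nw}) shows that it is enough to fix a generating set.

\begin{lem}\label{subgroup}
Let $S\subseteq G$ be asymmetric, let $\Gamma=\Cay(G,S)$, and let $H$ be the set of vertices fixed by every automorphism of $\Gamma$ which fixes $1$. Then $H$ is a subgroup of $G$. If $H=G$, then $\Gamma$ is an ORR.
\end{lem}

\begin{proof}
For $\varphi\in\Aut(\Gamma)$ and $u\in G$, the map $v\mapsto\varphi(u)^{-1}\varphi(uv)$ is an automorphism fixing $1$. Hence $h\in H$ if and only if $\varphi(uh)=\varphi(u)h$ for all $\varphi$ and $u$. The elements $h$ with this property form a subgroup. If $H=G$, then $\varphi(h)=\varphi(1)h$ for all $h$, so every automorphism is a left multiplication.
\end{proof}

Suppose that we wish to make a new vertex $x^{-1}$ dominate a finite set $Y$. Then $xY$ must be asymmetric, and this may fail for many $x$, since an element of $G$ can have $\kappa$ square roots. This is where Ramsey theory enters. We use Hindman's Theorem \cite{hindman} in the following form: if the non-empty finite subsets of $\N$ are finitely coloured, then there are such subsets $I_1,I_2,I_3$, with $\max I_1<\min I_2$ and $\max I_2<\min I_3$, whose seven non-empty unions all have the same colour. For finite $D$, the next lemma also follows from the theorem of Banakh and Protasov \cite{bp} that the second Zariski topology of an infinite group is not discrete.

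\begin{lem}\label{ramsey}
Let $Y\subseteq G$ be finite and asymmetric, and let $D\subseteq G$ be small. Then there is $x\in G\setminus D$ such that $xY$ is asymmetric.
\end{lem}

\begin{proof}
Choose $q_0,q_1,\ldots$ in $G$ so that, for each non-empty finite $I\subset\N$, the product $q_I$ of the $q_i$ with $i\in I$, taken in increasing order of $i$, lies outside $D$. This is possible, as each step excludes only a small set.

Suppose that no $q_IY$ is asymmetric, and colour $I$ by a pair $(y,y')\in Y\times Y$ with $q_Iyq_Iy'=1$. By Hindman's Theorem there are $y,y'\in Y$ and $r_1,r_2,r_3\in G$ such that
\[
s^{-1}=ysy'\quad\text{for all }s\in\{r_1,\,r_2,\,r_3,\,r_1r_2,\,r_1r_3,\,r_2r_3,\,r_1r_2r_3\}.
\]
Put $d:=y'y$. Then $d\neq1$, as $Y$ is asymmetric. If $s$, $t$ and $st$ all satisfy the displayed equation, then $ysty'=t^{-1}s^{-1}=ytdsy'$, so $t^{-1}st=ds$. We apply this with $s=r_1$, and with $t$ equal to each of $r_2r_3$, $r_2$ and $r_3$, to get
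\[
dr_1=r_3^{-1}(r_2^{-1}r_1r_2)r_3=r_3^{-1}(dr_1)r_3=(r_3^{-1}dr_3)\,dr_1.
\]
Thus $d=1$, a contradiction.
\end{proof}

In Section 2 we construct the set $S$, assuming only that $G$ is not of exponent 2. In Section 3 we find the automorphisms of $\Cay(G,S)$ and deduce Theorem~\ref{main}. Section 4 contains a stronger form of the theorem, giving $2^\kappa$ non-isomorphic representations, and two questions.

\section{$G$ not of exponent $2$}

The aim of this section is the proposition below. The parameters $P$ and $\Lambda$ are needed only in Section 4, and may be taken to be empty on a first reading. The numerical constants have not been optimised.

\begin{prop}\label{construct}
Suppose that $G$ is not of exponent $2$. Let $P\subseteq G$ be small and asymmetric, let $\Lambda\subseteq\kappa$, and put
\[
R:=\{(\xi,\eta):\xi<\eta<\kappa\}\cup\{(\xi,\xi):\xi\in\Lambda\}.
\]
Then there are a full asymmetric set $S\supseteq P$, disjoint subsets $F_0,F_1,F_2,F_3$ of $S$ with $|F_i|=200+i$, and distinct elements $b_\xi\neq1$ (for $\xi<\kappa$), with the properties below. Here $M_i:=F_0\cup F_i$ for $i=1,2,3$, $F':=F_1\cup F_2\cup F_3$, and $B:=\{b_\xi:\xi<\kappa\}$.

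(i) For $i=1,2,3$, we have $gM_i\subseteq S$ if and only if $g=1$.

(ii) If $Y\subseteq S$ has at most $403$ elements and contains no translate of any $M_i$, then $gY\subseteq S$ for some $g\neq1$.

(iii) We have $gF'\subseteq S$ if and only if $g\in B\cup\{1\}$.

(iv) For $\xi,\eta<\kappa$, we have $(\xi,\eta)\in R$ if and only if there is $g\notin B\cup\{1\}$ with $g(F_1\cup b_\xi F_2\cup b_\eta F_3)\subseteq S$.

(v) If $v,y\in G$, the set $F'\cup\{v\}$ is asymmetric, and $y\notin F'\cup\{v\}$, then there is $b\in B$ with $bv\in S$ and $by\notin S$.
\end{prop}

We begin by finding a finite set whose translates are almost disjoint.

\begin{lem}\label{sidon}
With $G$ and $P$ as in Proposition~\ref{construct}, there is $F\subset G$ of size $806$ such that $P\cup F$ is asymmetric, $|gF\cap P|\leq1$ for all $g\in G$, and $|gF\cap hF|\leq2$ for all distinct $g,h\in G$.
\end{lem}

\begin{proof}
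Take $a\in G$ with $a^2\neq1$. By Lemma~\ref{ramsey} applied to $\{a\}$, the set $\{f\in G:f^2\neq1\}$ is not small. So we may choose $f_1,\ldots,f_{806}$ in turn, with $f_n^2\neq1$ and
\[
f_n\notin(P\cup\Phi_n)^{-1}\cup\Phi_nP^{-1}P\cup\Phi_n\Phi_n^{-1}\Phi_n,
\quad\text{where }\Phi_n:=\{f_j:j<n\}.
\]
These elements are distinct, and we let $F$ consist of them. Clearly $P\cup F$ is asymmetric. If $gf_j,gf_n\in P$ with $j<n$, then $f_n\in f_jP^{-1}P$, which was excluded.

Finally, fix $g\neq1$ and consider the pairs $(j,k)$ with $gf_j=f_k$. In each of them $j\neq k$. Suppose that there is such a pair, and let $n$ be the greatest index occurring in any of them. Then $f_n\in g\Phi_n\cup g^{-1}\Phi_n$. If some pair did not involve $n$, then $g,g^{-1}\in\Phi_n\Phi_n^{-1}$, contrary to the choice of $f_n$. At most one pair has first entry $n$, and at most one has second entry $n$. Hence $|gF\cap F|\leq2$, which suffices.
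\end{proof}

\begin{proof}[Proof of Proposition~\ref{construct}]
Partition the set $F$ of Lemma~\ref{sidon} into sets $F_0,\ldots,F_3$ with $|F_i|=200+i$. A \emph{block} is a set $gF_i$, where $g\in G$ and $0\leq i\leq3$. If $(g,i)\neq(h,j)$, then $|gF_i\cap hF_j|\leq2$. In particular a block determines the pair $(g,i)$, and each element of $G$ lies in exactly $806$ blocks.

Say that a block is \emph{heavy} in a set $Z$ if more than $150$ of its elements lie in $Z$. If $|Z|\leq403$, then at most two blocks are heavy in $Z$, since three would account for at least $3\cdot151-6=447$ elements.

We proceed in stages $\alpha<\kappa$. At stage $\alpha$ we specify a finite asymmetric set $Y_\alpha$ and an element $y_\alpha\notin Y_\alpha$, and then choose $x_\alpha\in G$. We write
\[
C_\alpha:=x_\alpha Y_\alpha,\qquad z_\alpha:=x_\alpha y_\alpha,\qquad
N_\alpha:=(C_\alpha\cup\{x_\alpha,z_\alpha\})^{\pm}\,(F^{-1}\cup\{1\}).
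\]
The intention is that $S$ should contain $C_\alpha$ and omit $z_\alpha$. To start, put $Y_0:=F$ and $x_0=y_0:=1$, so that $1\in N_0$. Each later stage performs a task of one of three kinds.

\begin{itemize}
\item \emph{Separating.} There is a task for each pair $(v,y)$ satisfying the hypotheses of (v). Put $Y_\alpha:=F'\cup\{v\}$ and $y_\alpha:=y$.

\item \emph{Copying.} There is a task for each asymmetric set $Y$ of size at most $403$ which contains no translate of any $M_i$. Put $Y_\alpha:=Y$. There is at most one pair $(g,i)$ with $i\geq1$ such that $gF_0$ and $gF_i$ are both heavy in $Y$. If there is one, choose $y_\alpha\in gM_i\setminus Y$. Otherwise put $y_\alpha:=1$.

\item \emph{Linking.} There is a task for each $(\xi,\eta)\in R$. Put $Y_\alpha:=F_1\cup b_\xi F_2\cup b_\eta F_3$ and $y_\alpha:=1$, where $b_\xi$ and $b_\eta$ are as defined below.
\end{itemize}

There are $\kappa$ tasks. Allot one to each non-zero stage in advance, so that every task is allotted to $\kappa$ stages, and hence to arbitrarily late stages. Separating tasks exist (take $v\in F'$ and $y=1$), so the separating stages can be listed in increasing order as $\sigma(\xi)$, for $\xi<\kappa$. We define $b_\xi:=x_{\sigma(\xi)}$. If a linking task $(\xi,\eta)$ has been allotted to a stage earlier than $\sigma(\eta)$, we replace it there by the copying task for the empty set. Every task is still performed at some stage.

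For $\alpha>0$, let $W_\alpha:=(P\cup\bigcup_{\beta<\alpha}N_\beta)^{\pm}$, a small set containing $1$. We choose $x_\alpha$ so that
\begin{equation}\label{choice}
C_\alpha\text{ is asymmetric}\qquad\text{and}\qquad N_\alpha\cap W_\alpha W_\alpha=\emptyset.
\end{equation}
To see that this can be done, assume (\ref{choice}) at all earlier non-zero stages. Then the sets $N_\beta$ with $\beta<\alpha$ are pairwise disjoint. Since $C_\beta^{\pm}\subseteq N_\beta$, the set $\bigcup_{\beta<\alpha}C_\beta$ is asymmetric. At a linking stage this union contains $Y_\alpha$. So at every stage $Y_\alpha$ is asymmetric and omits $y_\alpha$. Each element of $N_\alpha$ has the form $x_\alpha c$ or $c'x_\alpha^{-1}c$, with $c,c'$ in a finite set which does not depend on $x_\alpha$. The second condition of (\ref{choice}) therefore excludes only a small set of values of $x_\alpha$, and Lemma~\ref{ramsey} gives a suitable choice.

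When all stages are complete, put $T_\alpha:=C_\alpha\cup\{z_\alpha^{-1}\}$ if $z_\alpha^2\neq1$, and $T_\alpha:=C_\alpha$ otherwise. Let $T:=P\cup\bigcup_{\alpha<\kappa}T_\alpha$.

\medskip

{\em Claim 1.} (a) The sets $N_\alpha$ are pairwise disjoint. If $g\in N_\alpha$, $h\in N_\beta$ and $gh\in N_\gamma$, then two of $\alpha,\beta,\gamma$ are equal.

(b) The set $T$ is asymmetric, and no asymmetric set containing $T$ contains any $z_\alpha$.

\medskip

{\em Proof of Claim 1.} (a) Disjointness was noted above. Each of $g,h,gh$ is a product of the other two or their inverses. So if $\alpha,\beta,\gamma$ were distinct, then (\ref{choice}) would fail at the greatest of them.

(b) Each $T_\alpha$ is asymmetric, because $C_\alpha$ is asymmetric and $z_\alpha\notin C_\alpha$. The sets $T_\alpha^{\pm}\subseteq N_\alpha$ are pairwise disjoint, and for $\alpha>0$ they are disjoint from $P$. Also $P\cup T_0=P\cup F$ is asymmetric. Hence $T$ is asymmetric. The last assertion holds since either $z_\alpha^2=1$ or $z_\alpha^{-1}\in T$.

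\medskip

As $x_\alpha\in N_\alpha$, the elements $x_\alpha$ are distinct. In particular the $b_\xi$ are distinct and differ from $x_0=1$. Call a block \emph{light} if it is not heavy in any $C_\alpha$.

\medskip

{\em Claim 2.} There is a full asymmetric set $S\supseteq T$ which contains no light block.

\medskip

{\em Proof of Claim 2.} If a block $gF_i$ meets $T_\alpha$, then $g\in N_\alpha$. Thus a block meets at most one $T_\alpha$. It also has at most one point in $P$. So a light block has at most $152$ points in $T$, and at least $48$ outside $T$.

By Claim 1(b), we obtain a full asymmetric set $S\supseteq T$ by adding to $T$ one element from each pair $\{g,g^{-1}\}$ which has $g^2\neq1$ and is disjoint from $T$. Make these choices independently and uniformly at random. For a light block $K$, consider the event $K\subseteq S$. It is impossible unless the elements of $K\setminus T$ all belong to such pairs, no two to the same pair. So its probability is at most $p:=2^{-48}$. The event is determined by the choices for the pairs which meet $K$. There are at most $203$ of these pairs, and each meets at most $1612$ blocks. Hence the event is mutually independent of a family comprising all but at most $d:=203\cdot1612<2^{19}$ of the other events.

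The Local Lemma \cite{el} states that, for finitely many events with such bounds $p$ and $d$ satisfying $4pd\leq1$, with positive probability none occurs. So any finite number of our events can be avoided simultaneously. Each event depends on finitely many choices, and the space of all choices is a product of two-point spaces. By compactness all the events can be avoided simultaneously.

\medskip

Fix $S$ as in Claim 2. Then
\begin{equation}\label{heavy}
\text{if }gF_i\subseteq S,\text{ then }g\in N_\alpha\text{ for a unique }\alpha,\text{ and }gF_i\text{ is heavy in }C_\alpha.
\end{equation}
Since distinct blocks share at most two points, the blocks which are heavy in $C_\alpha$ are as follows.
\begin{center}
\begin{tabular}{ll}
stage $0$: & $F_0,\ F_1,\ F_2,\ F_3$;\\
separating stage: & $x_\alpha F_1,\ x_\alpha F_2,\ x_\alpha F_3$;\\
linking stage for $(\xi,\eta)$: & $x_\alpha F_1,\ x_\alpha b_\xi F_2,\ x_\alpha b_\eta F_3$;\\
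copying stage: & at most two blocks.
\end{tabular}
\end{center}
We can now verify the five properties.

(i) Certainly $M_i\subseteq C_0\subseteq S$. Suppose that $gM_i\subseteq S$. By (\ref{heavy}), the blocks $gF_0$ and $gF_i$ are heavy in the same $C_\alpha$. By the list, either $\alpha=0$, in which case $g=1$, or $\alpha$ is a copying stage. In the latter case $x_\alpha^{-1}gF_0$ and $x_\alpha^{-1}gF_i$ are heavy in $Y_\alpha$, so $y_\alpha\in x_\alpha^{-1}gM_i$. Then $z_\alpha\in gM_i\subseteq S$, contrary to Claim 1(b).

(ii) The set $Y$ is asymmetric, so it is copied at some stage $\alpha>0$. Take $g=x_\alpha$.

(iii) If $g\in B\cup\{1\}$, then $gF'\subseteq S$ by construction. Conversely, if $gF'\subseteq S$, then $gF_1,gF_2,gF_3$ are heavy in the same $C_\alpha$. So $\alpha$ is not a copying stage. At a linking stage we would have $x_\alpha=g=x_\alpha b_\xi$ for some $\xi$, although $b_\xi\neq1$. Thus $\alpha$ is $0$ or a separating stage, and $g=x_\alpha\in B\cup\{1\}$.

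(iv) If $(\xi,\eta)\in R$, take $g=x_\alpha$, where $\alpha$ is a stage at which this linking task is performed. Conversely, suppose that $g\notin B\cup\{1\}$ and that $gF_1$, $gb_\xi F_2$ and $gb_\eta F_3$ lie in $S$. By (\ref{heavy}) there are $\alpha,\gamma$ with $g\in N_\alpha$ and $gb_\xi\in N_\gamma$, such that $gF_1$ is heavy in $C_\alpha$ and $gb_\xi F_2$ is heavy in $C_\gamma$. As $g\notin B\cup\{1\}$, the stage $\alpha$ is neither $0$ nor separating. In particular $\alpha\neq\sigma(\xi)$. Also $\gamma\neq\sigma(\xi)$, since otherwise $gb_\xi=b_\xi$. But $b_\xi\in N_{\sigma(\xi)}$, so Claim 1(a) gives $\gamma=\alpha$. In the same way, $gb_\eta F_3$ is heavy in $C_\alpha$.

Thus three blocks are heavy in $C_\alpha$, and $\alpha$ must be a linking stage, say for $(\xi',\eta')\in R$. Comparing the heavy blocks, we find that $g=x_\alpha$, $b_\xi=b_{\xi'}$ and $b_\eta=b_{\eta'}$. Hence $(\xi,\eta)\in R$.

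(v) Let $\alpha$ be a separating stage for $(v,y)$, and put $b:=x_\alpha$. Then $bv\in C_\alpha\subseteq S$, and $by=z_\alpha\notin S$.
\end{proof}

\section{$G$ not generalised dihedral}

Theorem~\ref{main} will be a consequence of the next result. Throughout this section we keep the notation of Proposition~\ref{construct}, and put $\Gamma:=\Cay(G,S)$. The labels (i)--(v) refer to that proposition.

\begin{prop}\label{rigid}
If $G$ is not generalised dihedral, then $\Gamma$ is an ORR of $G$.
\end{prop}

We need two lemmas. The first is where the different sizes of the sets $M_i$ are used.

\begin{lem}\label{blocks}
If $\varphi\in\Aut(\Gamma)$ and $u\in G$, then $\varphi(uF_i)=\varphi(u)F_i$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Let ${\cal E}(u)$ be the family of sets of at most $403$ vertices which are dominated by $u$ and by no other vertex. By (i), a vertex $w$ dominates $uM_i$ if and only if $w^{-1}u=1$. So $uM_i\in{\cal E}(u)$.

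Now let $E\in{\cal E}(u)$, and put $Y:=u^{-1}E\subseteq S$. If $gY\subseteq S$, then $ug^{-1}$ dominates $E$, so $g=1$. By (ii), $Y$ contains some translate $hM_i$, and $h=1$ by (i). Thus $E\supseteq uM_i$.

No one of $M_1,M_2,M_3$ contains another, so the minimal members of ${\cal E}(u)$ are exactly $uM_1$, $uM_2$ and $uM_3$. Their sizes are $401$, $402$ and $403$. Since $\varphi$ maps ${\cal E}(u)$ onto ${\cal E}(\varphi(u))$, it follows that $\varphi(uM_i)=\varphi(u)M_i$ for each $i$. Finally, $F_i=M_i\setminus M_j$ for distinct $i,j\in\{1,2,3\}$.
\end{proof}

\begin{lem}\label{order}
Any automorphism $\varphi$ of $\Gamma$ which fixes $1$ fixes $B$ pointwise.
\end{lem}

\begin{proof}
By (iii), $B$ is the set of vertices $u\neq1$ such that $1$ dominates $uF'$. So $\varphi(B)=B$, by Lemma~\ref{blocks}. Putting $w=g^{-1}$ in (iii) and (iv), we see that $(\xi,\eta)\in R$ if and only if
\[
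\text{some vertex $w$ dominates }F_1\cup b_\xi F_2\cup b_\eta F_3\text{ but does not dominate }F'.
\]
By Lemma~\ref{blocks}, $\varphi$ fixes $F_1$ and $F'$ setwise, and maps $b_\xi F_2$ and $b_\eta F_3$ to $\varphi(b_\xi)F_2$ and $\varphi(b_\eta)F_3$. Hence the permutation of $\kappa$ given by the action of $\varphi$ on $B$ preserves $R$. On pairs of distinct ordinals $R$ is the usual well-ordering, so this permutation is the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Let $H$ be the subgroup defined in Lemma~\ref{subgroup}. By Lemma~\ref{order}, it contains $B$, and hence also $B^{-1}$.

\medskip

{\em Claim.} If $v\in G$ and $v^2\neq1$, then $v\in H$.

\medskip

{\em Proof of Claim.} Suppose first that $v\notin(F')^{\pm}$, so that $F'\cup\{v\}$ is asymmetric. Let $\varphi$ be an automorphism fixing $1$, and suppose that $y:=\varphi(v)$ differs from $v$. As $\varphi(F')=F'$, we have $y\notin F'\cup\{v\}$. By (v), there is $b\in B$ such that $b^{-1}\to v$ is an arc and $b^{-1}\to y$ is not. This is impossible, because $\varphi$ fixes $b^{-1}$. So $v\in H$.

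It remains to show that each $f\in F'$ lies in $H$. Since $B$ is infinite, there is $b\in B$ with $bf\notin(F')^{\pm}$. By (iii) we have $bf\in S$, so $(bf)^2\neq1$. By the previous paragraph $bf\in H$, and so $f\in H$.

\medskip

Suppose now that $H\neq G$. By the claim, every element outside $H$ is an involution. For $t\notin H$ and $h\in H$ we thus have $t^2=(th)^2=1$, so $t^{-1}ht=h^{-1}$. Inversion is therefore an automorphism of $H$, and $H$ is abelian. Fix $a\in H$ with $a^2\neq1$, for instance $a\in F'$. If $t,t'\notin H$, then $t^{-1}t'$ centralises $a$, so does not invert it, and hence lies in $H$. Thus $H$ has index 2, and $G$ is generalised dihedral, contrary to hypothesis. So $H=G$, and Lemma~\ref{subgroup} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity was shown in the Introduction. If $G$ is not generalised dihedral, then it is not of exponent 2. So Propositions~\ref{construct} and~\ref{rigid} give an ORR $\Cay(G,S)$ with $S$ full. If $G$ has no involutions, then it is not generalised dihedral, and this ORR is a tournament.
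\end{proof}

\section{Further remarks}

The parameters in Proposition~\ref{construct} give a stronger form of Theorem~\ref{main}. The number of representations obtained is the greatest possible, as $G$ has only $2^\kappa$ subsets.

\begin{thm}\label{stronger}
Let $G$ be a group of infinite cardinality $\kappa$ which is not generalised dihedral, and let $P\subseteq G$ be asymmetric with $|P|<\kappa$. Then $G$ has $2^\kappa$ pairwise non-isomorphic ORRs $\Cay(G,S)$ in which $S$ is full and contains $P$. If $G$ has no involutions, they are all TRRs.
\end{thm}

\begin{proof}
For each $\Lambda\subseteq\kappa$, let $\Gamma_\Lambda$ be an ORR given by Propositions~\ref{construct} and~\ref{rigid}, and let $R_\Lambda$ be the corresponding relation $R$. Suppose that $\Gamma_\Lambda\cong\Gamma_{\Lambda'}$. Composing with a left multiplication, we may assume that the isomorphism fixes $1$. The proof of Lemma~\ref{blocks} describes the sets $uF_i$ in terms of $u$ and the arcs alone. The proof of Lemma~\ref{order} then describes $B$, and the relation on it, in terms of the vertex $1$ and the arcs. These descriptions do not depend on $\Lambda$. So we obtain an isomorphism $(\kappa,R_\Lambda)\to(\kappa,R_{\Lambda'})$. It preserves the well-ordering of $\kappa$, so is the identity, and hence $\Lambda=\Lambda'$.
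\end{proof}

For countable $G$, the theorem implies that the sets giving an ORR are dense among the full asymmetric sets, in the product topology. They need not be typical. When $G=\Z$, a generic or a uniformly random full set gives the universal homogeneous tournament, which has $2^{\aleph_0}$ automorphisms (see \cite{cameron} for this phenomenon). So the random choices in Claim 2 of Section 2 cannot by themselves replace the rest of the construction.

Combining Theorem~\ref{main} with the finite results of \cite{bi,godsiltrr} quoted in the Introduction, we obtain a statement with no restriction on the group.

\begin{cor}
A group has a TRR if and only if it has no involutions and is isomorphic to neither $\Z_3^2$ nor $\Z_3^3$.
\end{cor}

Likewise, the eleven finite groups found by Morris and Spiga \cite{ms} are the only groups which are not generalised dihedral and have no ORR.

It is natural to relax the assumption of regularity. For trivial point stabilisers, the following question is answered by Theorem~\ref{main}.

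\begin{question}
Let $G$ be a transitive permutation group on an infinite set $X$, with finite point stabilisers and no involutions. Is there a tournament on $X$ whose automorphism group has the same orbits as $G$ on $X^2$?
\end{question}

Finally, Lemma~\ref{blocks} recognises a set by the absence of a second dominating vertex. Embeddings need not preserve this property, so our argument leaves the following open.

\begin{question}
Does every infinite group without involutions have a Cayley tournament whose only embeddings into itself are the left multiplications?
\end{question}

\end{document}
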